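# Orbital Stability of the Envelope Solitons of the Nonlinear Schrödinger Equation with an Anti-cubic Nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract**

The orbital stability of the exponentially localized solitons on a nonzero background is determined for the nonlinear Schrödinger equation with nonlinearity $(Q_0|\Psi|^{-4}+q_1|\Psi|^2+q_2|\Psi|^4)\Psi$. The coefficients, the background and the amplitude are arbitrary, apart from an exceptional set of codimension two. The solitons form five families. We prove that stability changes at most twice along each family, and we find the order of the changes in every case. In particular, the upper-shifted bright soliton of Fedele, Schamel, Karpman and Shukla is stable if and only if $|Q_0|>81(\pi-2)q_1^4/(8192|q_2|^3)$, while all gray solitons of the same equation are stable.

PACS numbers: 05.45.Yv – Solitons; 52.35.Mw – Nonlinear waves; 42.65.Tg – Optical solitons

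---

Let us start from the nonlinear Schrödinger equation (NLSE)

$$i\alpha\Psi_s+\frac{\alpha^2}{2}\Psi_{xx}-U(|\Psi|^2)\Psi=0,\qquad U(u)=\frac{Q_0}{u^2}+q_1u+q_2u^2,\tag{1}$$

with real coefficients and $\alpha,Q_0\ne0$. Write $\Psi=\sqrt u\,e^{i\phi/\alpha}$ and $V=\phi_x$. By a *soliton* we mean a solution for which $u$ and $V$ depend only on $\xi=x-cs$, with $u$ positive, nonconstant, and tending to some $\bar u>0$ as $|\xi|\to\infty$. The continuity equation makes $u(V-c)$ constant. After a Galilean transformation we may therefore assume that

$$V=c\,(1-\bar u/u),\tag{2}$$

so that $c$ is the velocity relative to the background.

Fedele, Schamel, Karpman and Shukla [1], using the fluid description of Ref. [2], observed that the current (2) can cancel the anti-cubic term. For $Q_0<0$ and $q_2<0<q_1$ they obtained the *upper-shifted bright soliton*

$$u=\bar u\Big[1+\operatorname{sech}\frac{\xi}{\Delta}\Big],\quad \bar u=\frac{3q_1}{8|q_2|},\quad \Delta=\frac{2|\alpha|}{q_1}\sqrt{\frac{2|q_2|}{3}},\quad c^2\bar u^2=-2Q_0.\tag{3}$$

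Many other exact solutions have since been found [3–5], including the general travelling wave [4], and Ref. [5] discusses their parametric stability. To our knowledge, their orbital stability under the evolution (1) has not been determined.

A general criterion is available for this question. A soliton $(u_c,V_c)$ is *orbitally stable* if every solution starting sufficiently close to it in the distance $\|u-u_c\|_{H^1}+\|V-V_c\|_{L^2}$ stays, for all $s\ge0$, within any prescribed distance of its translates. Otherwise it is *unstable*. Put

$$C=\bar u\,\frac{dU}{du}(\bar u),\qquad P=\int(u-\bar u)V\,d\xi,\qquad S=\frac{dP}{dc},\tag{4}$$

where the last derivative is taken at fixed $\bar u$. For a smooth nonlinearity and a nonvanishing soliton with $c^2<C$, the following holds.

*The soliton is stable if $S<0$. It is unstable if $S>0$, and also if $S=0$, $c\neq0$ and $dS/dc\ne0$.*

The criterion is due to Barashenkov [6]. It was proved by Lin [7] and Chiron [8], building on Ref. [9]. The cases $S=0$ and $c=0$ are treated in Ref. [8], the latter following de Bouard [10]. The singularity in (1) is no obstacle. Solutions near the soliton orbit have $u$ in a compact subinterval of $(0,\infty)$, and outside this interval $U$ may be replaced by a smooth bounded function.

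What remains is to find the sign of $S$. For general nonlinearities, stability is known near the sound velocity or for small momentum, under additional hypotheses [11,12]. For $Q_0=0$, stability ranges were obtained, partly numerically, in Refs. [13,14]. Complete classifications are known for other problems, such as double-power nonlinearities on a zero background [15].

In this paper we determine the sign of $S$ for all solitons of (1) with $c^2<C$. The main step is a sharp bound on the number of zeros of $S$. The outcome is the table following Eq. (21), together with the threshold (22) for the soliton (3). The profiles themselves are not new, but we first rederive them in the form we need.

Rescaling $x$ and $s$ by $\alpha$, and $\Psi$ by $\sqrt{\bar u}$, we may take $\alpha=\bar u=1$. Velocities are unchanged. In terms of the original coefficients, define

$$Q=\frac{Q_0}{\bar u^2},\qquad \beta=q_1\bar u+\frac83q_2\bar u^2,\qquad \gamma=\frac23q_2\bar u^2,\qquad k_0=\beta-\gamma .$$

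Then $C=k_0-2Q$. We also write

$$w=u-1,\quad k=C-c^2,\quad \kappa=\sqrt k,\quad \lambda=k_0-k=c^2+2Q,\quad D=\beta^2-4\gamma k .$$

For $\gamma\neq0$ we put $k_1=\beta^2/(4\gamma)$, so that $k_1-k_0=(\beta-2\gamma)^2/(4\gamma)$. The potential energy density is

$$F(u)=\int_1^u[U(t)-U(1)]\,dt=\frac{w^2}{2}\Big(k_0+\gamma w-\frac{2Q}{u}\Big).\tag{5}$$

By (1), (2) and the condition at infinity, the amplitude $a=\sqrt u$ obeys $a_{\xi\xi}=a[2U(u)-2U(1)+c^2(u^{-2}-1)]$. One integration gives $a_\xi^2=2F-c^2w^2/u$, namely

$$w_\xi^2=4w^2R(w),\qquad R(w)=k+\beta w+\gamma w^2 .\tag{6}$$

There is no soliton for $k<0$. For $k=0$ the only one is the algebraic soliton

$$w=\frac{\beta}{|\gamma|+\beta^2\xi^2}\qquad(\gamma<0<k_0,\ \beta\ne0).\tag{7}$$

From now on $k>0$, and hence $C>0$. A soliton exists precisely when $R$ has a simple root $w_*>-1$ and is positive between $0$ and $w_*$. Solving (6) for $1/w$, we obtain, up to a translation,

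$$w=\frac{2k}{\sigma\sqrt D\cosh\eta-\beta},\qquad \eta=2\kappa\xi,\tag{8}$$

where $\sigma=1$ for bright solitons and $\sigma=-1$ for gray ones.

If $\gamma\le0$, then $R$ is concave. It has a root in $(-1,0)$ exactly when $R(-1)=-\lambda<0$, and a positive root exactly when $\gamma<0$ or $\beta<0$. If $\gamma>0$, we need $k<k_1$, and $w_*$ lies between $0$ and $-\beta/(2\gamma)$. The condition $w_*>-1$ is then automatic for $\beta<2\gamma$ and amounts to $k<k_0$ otherwise. Thus there are five families.

(a). Gray: $\beta>\gamma$ and $\beta\ge\max(0,2\gamma)$, with $0<k<k_0$.

(b). Gray: $\gamma<\beta<0$, with $0<k<k_0$.

(c). Gray for $\beta>0$ and bright for $\beta<0$: $\gamma>0$ and $\beta<2\gamma$, with $0<k<k_1$.

(d). Bright: $\beta\le0$ and $\gamma\le0$, not both zero, with $0<k<\infty$.

(e). Bright: $\gamma<0<\beta$, with $0<k<\infty$.

In each family the profiles with $k\le C$ are solitons, with velocities $c=\pm\sqrt{C-k}$. The profiles do not involve $Q$, and we shall use them on the whole of the stated ranges.

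Let us now compute $S$. Define

$$M=\int w\,d\xi,\qquad J=\int\frac{w\,d\xi}{1+w},\qquad N=M-J=\int\frac{w^2\,d\xi}{1+w}>0 .$$

These are analytic functions of $k$, and a prime will denote $d/dk$. Since $P=cN$,

$$S=N-2(C-k)N'.\tag{9}$$

In particular, $S>0$ at $k=C$ whenever this point lies in the range of the family. Where $N'>0$, we can write

$$S=2N'(\Theta-C),\qquad \Theta(k)=k+\frac{N}{2N'}>k,\tag{10}$$

and $\Theta$ does not depend on $Q$.

With $r=\sigma\sqrt D$, Eq. (8) gives

$$M=2\kappa I(-\beta,r),\qquad J=2\kappa I(2k-\beta,r),\qquad I(p,r)=\int_0^\infty\frac{d\eta}{p+r\cosh\eta}.\tag{11}$$

Here $I(-p,-r)=-I(p,r)$. For $r>0$, the integral equals $\arccos(p/r)/\sqrt{r^2-p^2}$ if $|p|<r$, and $\operatorname{arccosh}(p/r)/\sqrt{p^2-r^2}$ if $p>r$.

Put $\delta=r^2-p^2$. Integrating the $\eta$-derivative of $r\sinh\eta/(p+r\cosh\eta)$ gives $\delta I_p=pI-1$, and homogeneity gives $pI_p+rI_r=-I$. Hence

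$$\delta I'+\tfrac12\delta' I=p\,r'/r-p',\qquad r'/r=-2\gamma/D .$$

The two integrals in (11) have $\delta=-4\gamma k$ and $\delta=4k\lambda$, respectively. It follows, by continuity when $\gamma=0$, that

$$M'=-\frac{\beta}{\kappa D},\qquad \lambda J'-\frac J2=-\frac{\beta k_0-2\gamma k}{\kappa D},\qquad \lambda N'=\frac{(\beta-2\gamma)\kappa}{D}-\frac J2 .\tag{12}$$

Consequently, $S$ has the elementary expression

$$S=M-\frac2\lambda\Big[QJ+\frac{c^2(\beta-2\gamma)\kappa}{D}\Big],\tag{13}$$

understood as a limit at $\lambda=0$.

For $Q\ne0$, Eq. (13) contains two transcendental functions. We remove them one at a time by differentiation, as is customary when counting zeros of Abelian integrals. By (12), the function

$$L=\lambda N'-\frac N2=\frac{(\beta-2\gamma)\kappa}{D}-\frac M2\tag{14}$$

has the algebraic derivative

$$h=L'=\frac{B}{\kappa D^2},\qquad B=k_0\beta^2-4\gamma^2k.\tag{15}$$

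Since also $h=\lambda N''-\frac32N'$, Eq. (9) yields

$$W:=\lambda S'-\tfrac32S=3L-2(C-k)h .\tag{16}$$

One more differentiation gives

$$W'=5h-2(C-k)h'=\frac{\Pi(k)}{\kappa^3D^3},\tag{17}$$

where $\Pi=5kBD+(C-k)(BD+8\gamma^2kD-16\gamma kB)$ is a polynomial of degree at most three.

We also need the behaviour as $k\to0$, for which there are three possibilities.

- If $\sigma\beta<0$, Eq. (8) shows that $N/k^{3/2}$ is analytic at $0$, with value $4/(3\beta^2)$. Hence $L\to0$ and $S\sim-4C\kappa/\beta^2$.
- If $\beta=0$, then $M$ and $J$ stay bounded and $\lambda N'=1/(2\kappa)-J/2$. Hence $S\to-\infty$.
- If $\sigma\beta>0$, which occurs in (b) and (e), the profile tends to (7). Dominated convergence gives $M\to\sigma\pi/\sqrt{|\gamma|}$ and $J\to\sigma\pi/\sqrt{k_0}$.

In the last case, Eqs. (12) and (13) give

$$N'(0^+)=-\frac{\sigma\pi}{2k_0^{3/2}},\qquad S(0^+)=\sigma\pi\Big(\frac1{\sqrt{|\gamma|}}-\frac{2Q}{k_0^{3/2}}\Big).\tag{18}$$

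Let $Z(f)$ be the number of zeros of $f$, with multiplicity, in an interval $(0,b)$ within the range of a family. By (16), the function $G=|\lambda|^{3/2}S$ satisfies $G'=\operatorname{sgn}(\lambda)|\lambda|^{1/2}W$. Mark the zeros of $S$, the point $k_0$ if it lies in $(0,b)$, and the point $0$ if $\sigma\beta<0$.

Since $G$ vanishes at every marked point, Rolle's theorem gives a zero of $W$ strictly between any two consecutive ones. Moreover, a zero of $S$ of order $j$ is a zero of $W$ of order $j-1$, or of order $j$ if it is located at $k_0$. Adding these contributions, we find

$$Z(S)\le Z(W)+1-e,\tag{19}$$

where $e$ counts how many of the two conditions $\sigma\beta<0$ and $0<k_0<b$ hold.

The number $Z(W)$ is bounded as follows.

(i). *If $\beta\gamma=0$, then $Z(W)\le1$.* Indeed, $W'=(C+4k)/(\beta\kappa^3)$ for $\gamma=0$, and $W'=-(3C+2k)/(4\kappa^5)$ for $\beta=0$.

(ii). *If $\gamma<0<k_0$ and $\beta\ne0$, then $Z(W)\le2$ and $W(0^+)=-\infty$.* The limit follows from (15) and (16). The leading term of $\Pi$ is $32\gamma^3k^3$, so $\Pi(-\infty)=+\infty$. Furthermore, $k_1<0$ and

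$$\Pi(k_1)=-4\beta^4(C-k_1)(\beta-2\gamma)<0,\qquad \Pi(0)=Ck_0\beta^4>0 .$$

Two roots of the cubic are thus negative, so $W'$ has at most one positive zero.

(iii). *If $\gamma<0$ and $k_0\le0$, then $Z(W)\le1$.* Here $\sigma\beta<0$, $h<0$ and $L=\int_0^kh$. Put $y=-k/k_1>0$, so that $D=\beta^2(1+y)$. Since $|B|$ and $D$ increase with $k$, and $kB'/B\le1$, we have

$$0<\frac{L}{kh}\le2(1+y)^2,\qquad \frac{kh'}{h}\le\frac{1-3y}{2(1+y)} .$$

Therefore $Lh'/h^2\le\max\{0,(1+y)(1-3y)\}\le1$. At any zero of $W$, Eqs. (16) and (17) give $W'=h\,(5-3Lh'/h^2)<0$. Hence there is at most one zero, and it is simple.

(iv). *If $\gamma>0$,* then again $\sigma\beta<0$ and $L=\int_0^kh$. For $0<k<k_1$, Eq. (15) expands as

$$\beta^2\kappa h=\sum_{n\ge0}a_n(k/k_1)^n,\qquad a_n=k_0+(\beta-2\gamma)n .$$

Integrating term by term and substituting into (16), we obtain

$$\frac{\beta^2\kappa}{2}\,W=-Ck_0+\sum_{n\ge1}\frac{g(n)}{n-\frac12}\Big(\frac{k}{k_1}\Big)^n,\qquad g(n)=k_1(n+1)a_{n-1}-C\big(n-\tfrac12\big)a_n .\tag{20}$$

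By Descartes' rule for power series [16], *$Z(W)$ is at most the number of sign changes in the sequence $-Ck_0,\ g(1),\ g(2),\dots$*

We can now examine the five families. In (a) and (b) we have $\beta\ge2\gamma$, $M<0$ and $\lambda>0$. Equation (14) then gives $L>0$ and $N'>0$, while (9) can be written as

$$S=-2L+4QN'.\tag{21}$$

Hence *$S<0$ throughout (a) and (b) when $Q<0$.* For these two families it remains to treat $Q>0$, that is, $0<C<k_0$. We then work on $(0,C)$ and note that $S(C)>0$ and $W(C)=3L(C)>0$.

**(a).** If $\gamma>0$, then $C<k_1$, $a_n>0$ and $0\le\beta-2\gamma<k_0$. For $n\ge1$ it follows that

$$g(n)\ge k_1\big[\tfrac32k_0+(\beta-2\gamma)(\tfrac n2-1)\big]>0,$$

so $Z(W)\le1$ by (iv). The same bound follows from (i) if $\gamma=0$. If $\gamma<0<\beta$, it follows from (ii), because the signs of $W$ at the two ends make $Z(W)$ odd. In these three cases $e=1$.

If $\beta=0$, then $W$ decreases to $W(C)>0$, so $Z(W)=0$. In all cases (19) gives $Z(S)\le1$. Since $S<0$ near $0$, there is exactly one zero, and it is simple.

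**(b).** By (ii), $W$ changes sign exactly once, from negative to positive. Thus $G$ first decreases and then increases, and $Z(S)\le2$. Equation (18) reads

$$S(0^+)=\pi k_0^{-3/2}(C_0-C),\qquad C_0=k_0\Big(1-\sqrt{k_0/|\gamma|}\Big)\in(0,k_0).$$

For $C\ge C_0$ we have $G(0^+)\le0<G(C)$, so $S$ has exactly one zero, which is simple.

Put $C_*=\inf\Theta$. It is positive, because $\Theta>k$ and $\Theta(0^+)=C_0$. It is less than $C_0$, because $S$ takes negative values when $C=C_0$. If $C_*<C<C_0$, then $S$ is positive at both ends and, by (10), negative somewhere between them. It therefore has exactly two simple zeros. If $C<C_*$, it is positive everywhere.

**(c).** We work on $(0,k_1)$. Let $m=1$ if $C\le k_1$, and $m=2$ otherwise. The polynomial $g$ has degree at most two, its coefficient of $n^2$ is $(k_1-C)(\beta-2\gamma)$, and $g(-1)=\frac32C\gamma>0$. In particular, $g$ is concave when $m=1$. The sequence $g(-1),g(1),g(2),\dots$ thus has at most $m$ sign changes.

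Replacing its first term by $-Ck_0$ adds at most one change, and only if $k_0>0$. In that case $k_0<k_1$, so $e=2$ instead of $1$. Hence (19) gives $Z(S)\le m$ in either case.

At fixed $\eta$, both $|w|/k$ and $|w|/(1+w)$ increase with $k$, by (8). So does $N/\kappa$, which is the integral of their product over $\eta>0$. Thus $N'\ge N/(2k)>0$ and $\Theta\le2k$.

As $k\to k_1$, the quantity $1+w$ stays bounded away from zero. Hence $|J|=O(|M|)=O(|\ln D|)$, by (12). The last identity in (12) then gives

$$N'\sim\frac{\sqrt{k_1}}{(2\gamma-\beta)(k_1-k)},$$

so $N$ diverges logarithmically. At this end, $S\to+\infty$ if $C=k_1$ and $S\to-\infty$ if $C>k_1$. Near $k=0$ we always have $S<0$.

For $C\le k_1$ there is therefore exactly one zero, which is simple and lies in $(0,C)$. Put $C_*=\sup\Theta$. The behaviour for $C=k_1$ and the bound on $\Theta$ show that $k_1<C_*\le2k_1$. By (10), $S$ has exactly two simple zeros if $k_1<C<C_*$, and it is negative everywhere if $C>C_*$.

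**(d).** We work on $(0,\infty)$. If $\beta<0<k_0$, then (ii) applies and $e=2$. In all other cases (i) or (iii) applies and $e=1$. Thus $Z(S)\le1$. Since $S<0$ near $0$ and $S(C)>0$, there is exactly one zero, which is simple and lies in $(0,C)$.

**(e).** On $(0,\infty)$ we have $e=1$, so (ii) gives $Z(S)\le2$. By (18), $N'<0$ near $0$. Hence $S$ is positive there, as it is at $k=C$.

For large $k$, Eq. (11) gives

$$J=\frac{\operatorname{arccosh}[(2k-\beta)/\sqrt D]}{\sqrt{k-k_0}},$$

so that $\kappa J\to\infty$, and (12) shows that $N'>0$. Consequently, $C_*=\inf\{\Theta(k):N'(k)>0\}$ is positive and finite. By (9) and (10), $S$ is positive on $(0,C]$ if $C<C_*$, and it has exactly two simple zeros there if $C>C_*$.

At each simple zero found above, $c\ne0$ and $dS/dc=-2cS'\ne0$. The criterion following Eq. (4) therefore applies at the zeros as well, and we have proved the following result.

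*As $|c|$ increases through the range of a family, the solitons of (1) with $c^2<C$ pass through exactly the intervals listed below. In all these cases a soliton is orbitally stable if and only if the expression (13) is negative.*

| Family | Condition | Successive intervals of speed |
|---|---|---|
| (a), (b) | $Q_0<0$ | stable |
| (a) | $Q_0>0$ | unstable, stable |
| (b) | $C_0\le C<k_0$ | unstable, stable |
| (b) | $C_*<C<C_0$ | unstable, stable, unstable |
| (b) | $C<C_*$ | unstable |
| (c) | $C\le k_1$ | unstable, stable |
| (c) | $k_1<C<C_*$ | stable, unstable, stable |
| (c) | $C>C_*$ | stable |
| (d) | any $C>0$ | unstable, stable |
| (e) | $C<C_*$ | unstable |
| (e) | $C>C_*$ | unstable, stable, unstable |

The constant $C_*$, defined separately for each family, depends only on $\beta$ and $\gamma$. Since $C=k_0-2Q_0/\bar u^2$, every row is realized by an interval of values of $Q_0$. In particular, the bound of two stability changes is sharp. At $C=C_*$ the function $S$ does not change sign and has at most one zero, which is double. Apart from that single speed, the solitons are then stable in (c) and unstable in (b) and (e).

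Let us apply this result to the soliton (3). It belongs to family (d), with $\beta=0$ and $k=k_0=|\gamma|$. Along this family $w=\epsilon\operatorname{sech}\eta$, where $\epsilon=\sqrt{k/|\gamma|}$. The substitution $\operatorname{sech}\eta=\cos\theta$ gives

$$N=\frac1{\sqrt{|\gamma|}}\int_0^{\pi/2}\frac{\epsilon\cos\theta}{1+\epsilon\cos\theta}\,d\theta .$$

At $\epsilon=1$ the integral equals $\pi/2-1$ and its $\epsilon$-derivative equals $1/3$, so $N'=|\gamma|^{-3/2}/6$. Using $c^2=2|Q|$ in (9) and returning to the original coefficients, we find

$$\sqrt{|\gamma|}\,S=\frac\pi2-1-\frac{|Q_0|}{|q_2|\bar u^4}.$$

Consequently, *the upper-shifted bright soliton (3) is orbitally stable if and only if*

$$|Q_0|>\frac{81(\pi-2)}{8192}\,\frac{q_1^4}{|q_2|^3}.\tag{22}$$

For the same signs $Q_0<0$ and $q_2<0<q_1$, the gray solitons belong to (a) or (b). Those with $c^2<C$ exist exactly when

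$$0<c^2-\frac{2|Q_0|}{\bar u^2}<q_1\bar u-2|q_2|\bar u^2,$$

and *all of them are orbitally stable*. The velocity imposed in Ref. [1] is the excluded lower endpoint of this range, which explains why no gray soliton appeared there.

Finally, we show that for $Q_0<0$ no instability can drive a bounded solution into the singularity $\Psi=0$ in finite time. The anti-cubic term acts here like the cold pressure used for viscous fluids [17]. Consider any initial datum with $\Psi_x,w\in L^2$ and $\inf u>0$. By the local theory [18], applied with $U$ truncated as before, the solution conserves $E=\int(\frac12|\Psi_x|^2+F)\,dx$. It continues as long as $\|\Psi_x\|_{L^2}$, $\sup u$ and $\sup(1/u)$ stay bounded.

Suppose that $u$ stays bounded above, or that $q_2>0$, or that $q_2=0\le q_1$. The function $\chi=u\ln u-u+1$ satisfies $\chi\ge w^2/(2\max(1,u))$. By (5), there is then a constant $K\geq0$ such that $F+K\chi\ge|Q|w^2/u$ along the solution. Hence

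$$Y:=E+K\int\chi\,dx\ \ge\int\Big(\frac{|\Psi_x|^2}{2}+\frac{|Q|w^2}{u}\Big)dx\ \ge\sqrt{2|Q|}\,\sup_x\,(u-1-\ln u).$$

The last step uses $\partial_x(u-1-\ln u)=2wa_x/a$ and the arithmetic–geometric mean inequality. Pairing the continuity equation with $\ln u\in H^1$ gives

$$\frac{dY}{ds}=K\int u_xV\,dx\le K\|\Psi_x\|_{L^2}^2\le2KY .$$

Thus all three continuation quantities stay bounded on finite intervals. *For $Q_0<0$, such a solution can cease to exist only through unbounded growth of its amplitude, and it is global if $q_2>0$ or $q_2=0\le q_1$.*

In conclusion, we have obtained the orbital stability diagram of the exponentially localized solitons on a nonzero background for the NLSE with anti-cubic, cubic and quintic terms. A sufficiently strong negative anti-cubic term stabilizes the soliton of Ref. [1], with the exact threshold (22). Two borderline cases are not decided here: the algebraic solitons (7), and the single speed at which $S$ has a double zero when $C=C_*$.
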